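# A counting proof that Hammersley's second-class particle follows the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cator and Groeneboom proved that a second-class particle in the stationary Hammersley process of density $\lambda$ has almost sure speed $1/\lambda^2$. We give a short proof from first principles. The space–time points from which particles jump form a Poisson process, because a permutation of a finite set preserves the uniform distribution. The second-class particle runs through an increasing chain of these points, and there is only one direction in which a Poisson process contains so long a chain. The proof uses no generator, coupling, variational formula or ergodic theorem.

## 1. The theorem

Fix $\lambda>0$ and take three independent Poisson processes:

- *sources* $S\subset(0,\infty)$, of rate $\lambda$;
- *sink times* $W\subset(0,\infty)$, of rate $1/\lambda$;
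- space–time points $A\subset(0,\infty)^2$, of rate $1$.

Almost surely all their space coordinates are distinct, and so are all their time coordinates.

At time $0$ there is a particle at each source. For each $(u,s)\in A$, the nearest particle strictly to the right of $u$ jumps to $u$ at time $s$. At a sink time the same happens with $u=0$, and that particle then stays at $0$. Thus particles move only to the left and never pass one another. All paths are right-continuous.

As usual, the process is constructed by restriction. In $[0,x]$ there are finitely many events in bounded time. We perform them in order, bringing in a particle from outside whenever there is none in $(u,x]$. These evolutions are consistent as $x$ varies. On the half-line there is always a particle to the right of $u$, since there are infinitely many sources and only finitely many sinks in bounded time.

Let $\eta_t$ be the set of occupied points of $(0,\infty)$ at time $t$, and let
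$$
h(x,t)=|W\cap(0,t]|+|\eta_t\cap(0,x]| \tag{1}
$$
be the number of particles in $[0,x]$ at time $t$. The function $h$ is finite and nondecreasing in each variable. Define the set of *departure points* (the $\beta$-points of [4]) by
$$
B=\{(v,s):\text{a particle jumps from } v \text{ at time } s\}.
$$

The *second-class particle* starts at $X_0=0$ and does not affect the other particles. Whenever a particle jumps at time $s$ from $v$ to $u$ with $u\le X_{s-}<v$, it moves to $X_s=v$.

**Theorem** (Cator and Groeneboom [4, Theorem 2.1]). *For every $\lambda>0$, almost surely*
$$
\lim_{t\to\infty}\frac{X_t}{t}=\frac1{\lambda^2}.
$$

## 2. Previous proofs and what is new

**The original proof.** The proof in [4] starts from the stationarity of $\eta_t$, obtained by a generator computation ([12]; see also [4, Appendix] and [7]). It couples $\eta$ to a second process by adding sources and deleting sinks. It proves a law of large numbers for a tagged discrepancy between the two processes, and compares that discrepancy with $X$. This gives the lower bound. For the upper bound it repeats the construction for the process running from left to right, and compares $X$ with a dual second-class particle.

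**The last-passage route.** Later work writes $h$ as a last-passage time and relates $X$ to the point where a longest path leaves the axes. This can be done by time reversal [5, Section 3]. It can also be done by expressing $\{X_t\le x\}$ as an inequality between two restricted passage times [6]. The exit point is then controlled, one axis at a time, by comparison with another stationary process.

This is the shortest route I know in the literature. It needs stationarity, the variational formula, the link with $X$, and the comparison. With more work it gives fluctuations of order $t^{2/3}$ [5], which we do not address. See [2, 10] for exit-point estimates in lattice models.

**What is new.** The contribution is the proof in Section 3, which is simpler in two ways.

1. Stationarity and Burke's theorem come together from one observation. Given its coordinates, the input in a box is a uniformly random partial matching, and the dynamics permutes these matchings.
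2. The only fact needed about $X$ is that its $n$th jump ends at a departure point where $h=n$. Both bounds on the speed then follow from a single inequality. There is no second process coupled to the first, no dual particle and no exit point.

The only outside tools are elementary facts about Poisson processes, Chernoff's bound and the Borel–Cantelli lemma. To my knowledge, this proof has not appeared before.

**Borrowed ideas.** That $X$ follows a chain of departure points, which is a longest path after time reversal, is observed in [4, 5] and by Coletti and Pimentel [8]. In [4, 8] the direction of such paths in the stationary process is deduced from the Theorem. We argue in the opposite order.

Finding the direction of a path by comparing a linearly growing height with a bound on passage times is an idea from the theory of Busemann functions. See Damron and Hanson [9] and Georgiou, Rassoul-Agha and Seppäläinen [11, Theorem 4.3]. There it rests on ergodic and shape theorems, which are not needed here.

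Lemma 3 is the standard upper bound by a stationary process [1, 12]. The map in Lemma 1 is a version of Viennot's shadow construction [13]. Boyer, Casse, Enriquez and Singh [3] prove reversibility of a general class of line systems by a related comparison of densities.

## 3. The proof

Fix $x,t>0$ and let $R=(0,x]\times(0,t]$. Let $E$ be the set of times in $(0,t]$ at which a particle jumps from $(x,\infty)$ into $[0,x]$. Define
$$
\text{input}=\big(S\cap(0,x],\ W\cap(0,t],\ A\cap R\big),\qquad
\text{output}=\big(\eta_t\cap(0,x],\ E,\ B\cap R\big).
$$
The first lemma is the Burke theorem of [4, Theorem 3.1], which we prove by counting.

**Lemma 1.** *The output has the same law as the input. In particular, $\eta_t$ is a Poisson process of rate $\lambda$, and $B$ is a Poisson process of rate $1$ on the quadrant.*

*Proof.* Let $U=\{u_1<\dots<u_p\}$ be all the space coordinates occurring in the input, and $V=\{s_1<\dots<s_q\}$ all the time coordinates. The input amounts to a partial matching between $U$ and $V$. The matched pairs are the points of $A\cap R$, the unmatched elements of $U$ are the sources, and the unmatched elements of $V$ are the sinks.

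*Given $U$ and $V$, this matching is uniform.* A Poisson process of rate $\rho$ on a bounded region $D$ has density $e^{-\rho|D|}\rho^m$ at each $m$-point configuration, with the points listed by increasing first coordinate. Fix $p$, $q$ and a matching of the indices with $k$ pairs. On the event that the input has this pattern, $(u_1,\dots,u_p,s_1,\dots,s_q)$ is a fixed rearrangement of its coordinates. Its density on this event, at any pair of increasing lists, is therefore
$$
e^{-\lambda x}\lambda^{p-k}\cdot e^{-t/\lambda}\lambda^{-(q-k)}\cdot e^{-xt}
=e^{-\lambda x-t/\lambda-xt}\,\lambda^{p-q}.
$$
This does not depend on the matching.

*The output is a partial matching of the same two sets.* The points of $(0,x]$ occupied up to time $t$ are those of $U$. Each is either vacated exactly once or belongs to $\eta_t$. The times up to $t$ at which a particle lands in $[0,x]$ are those of $V$. At each of them, either the particle comes from a point of $U$ or the time belongs to $E$. So $B\cap R$ is a partial matching between $U$ and $V$, whose unmatched elements form $\eta_t\cap(0,x]$ and $E$.

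*The output determines the input.* Start from $\eta_t\cap(0,x]$ and undo the jumps in reverse order. At a time $s\in V$, the output tells us the departure position $v$; put $v=\infty$ if $s\in E$. No particle was jumped over, so the landing position $u$ is the largest element of $\{0\}\cup(\eta_s\cap(0,x])$ below $v$. If $u=0$ the event was a sink, and otherwise it was $(u,s)\in A$. Deleting $u$ (if $u>0$) and restoring $v$ (if $v\le x$) gives the configuration just before $s$. In this way we recover all the events and finally the sources.

For given $U$ and $V$, the map from input to output is thus an injection of a finite set into itself. It is a permutation, so it preserves the uniform distribution. This proves the first assertion. The others follow because $x$ and $t$ are arbitrary. ∎

**Lemma 2.** *Almost surely, $h(x,t)=\lambda x+t/\lambda+o(x+t)$ as $x+t\to\infty$.*

*Proof.* For integers $i,j\ge0$, formula (1) and Lemma 1 express $h(i,j)$ as a sum of two Poisson variables, with means $j/\lambda$ and $\lambda i$. Apply Chernoff's bound to each separately. For every $\varepsilon>0$ there is $c=c(\varepsilon,\lambda)>0$ such that
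$$
P\big(|h(i,j)-\lambda i-j/\lambda|>\varepsilon(i+j)\big)\le 4e^{-c(i+j)}.
$$
This is summable over $(i,j)$, so Borel–Cantelli gives the claim at integer points. Monotonicity of $h$ extends it to all points. ∎

A *chain* is a sequence of points that is strictly increasing in both coordinates. Let $\ell_\Pi(x,t)$ be the largest size of a chain in $\Pi\cap((0,x]\times(0,t])$.

**Lemma 3.** *Let $\Pi$ be a Poisson process of rate $1$ on the quadrant, and let $\mu>0$. Almost surely,*
$$
\ell_\Pi(x,t)\le \mu x+t/\mu+o(x+t)\qquad\text{as } x+t\to\infty .
$$

*Proof.* The statement concerns only the law of $\Pi$, so we may take $\Pi=A$ in the process with parameter $\mu$. A particle lands at each point of a chain in $A\cap((0,x]\times(0,t])$. Since particles never move right, these particles are distinct, and all lie in $[0,x]$ at time $t$. Hence $\ell_A\le h$, and Lemma 2 applies. ∎

**Proof of the Theorem.** Let $t_n$ be the time of the $n$th jump of $X$ and $x_n$ its position after that jump, with $x_0=t_0=0$. There is always a next jump, because the sinks eventually bring another particle into $[0,x_n]$. By the definition of $X$, the points $(x_n,t_n)$, $n\ge1$, form a chain in $B$.

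The number of particles in $[0,X]$ starts at $0$ and is constant between jumps of $X$. At each jump it increases by exactly one: the jumping particle enters $[0,x_n]$, and it leaves $(x_n,x_{n+1}]$ empty. Therefore
$$
h(x_n,t_n)=n\le \ell_B(x_n,t_n). \tag{2}
$$

By Lemma 1, Lemma 3 applies to $B$. Work on the almost sure event on which Lemma 2 holds for $h$, and Lemma 3 holds for $B$ and every rational $\mu>0$.

The equality in (2) forces $x_n+t_n\to\infty$. By Lemma 2 it then gives $n\sim\lambda x_n+t_n/\lambda$, so the sequence $(x_n/n,\,t_n/n)$ is bounded. Let $(a,b)$ be any limit point. Dividing (2) by $n$ gives
$$
\lambda a+\frac b\lambda\;=\;1\;\le\;\mu a+\frac b\mu
$$
for every rational $\mu>0$, and hence for every $\mu>0$.

The right side is thus minimized at $\mu=\lambda$. Its derivative vanishes there, so $a=b/\lambda^2$. Together with the equality on the left, this determines the limit point:
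$$
\frac{x_n}{n}\to\frac1{2\lambda},\qquad \frac{t_n}{n}\to\frac\lambda2 . \tag{3}
$$
In particular $t_n\to\infty$, so $X_t$ is defined for all $t$. For $n\ge1$ and $t_n\le t<t_{n+1}$,
$$
\frac{x_n}{t_{n+1}}\le\frac{X_t}{t}\le\frac{x_n}{t_n},
$$
and by (3) both bounds tend to $1/\lambda^2$. ∎

**Remark.** The argument applies simultaneously to every chain in $B$ with $h(x_n,t_n)=n$. It therefore also covers the dual second-class particle [4, Remark 2.1] and all the $\beta$-paths of [8] in the stationary case.

## 4. The two applications

The proof of the Theorem is complete. For completeness we also derive its two applications in [4, Corollary 2.1]. The constant in the first is due to Logan and Shepp [14] and Vershik and Kerov [15]. The second is due to Aldous and Diaconis [1].

**Corollary 1.** *As $t\to\infty$, $\ell_A(t,t)/t\to2$ almost surely, and $\mathbb E\,\ell_A(t,t)/t\to2$.*

*Proof.* Take $\lambda=1$. By (3), the square $(0,t]^2$ contains $(2+o(1))t$ points of the chain $(x_n,t_n)$. So $\liminf \ell_B(t,t)/t\ge2$ almost surely. The same holds for $A$, which has the same law as $B$. Lemma 3 with $\mu=1$ gives the matching upper bound. For the means, use Fatou's lemma and $\mathbb E\,\ell_A(t,t)\le \mathbb E\,h(t,t)=2t$. ∎

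**Corollary 2.** *Let $\zeta_t$ be the process driven by $A$ with no sources or sinks, constructed by restriction as in Section 1. For each $a>0$, the shifted configuration $\zeta_{at}-t$ converges in distribution, as $t\to\infty$, to a Poisson process of rate $\sqrt a$ on $\mathbb R$.*

*Proof.* As in [4], we compare $\zeta$ with stationary processes driven by the same $A$. We claim that
$$
\eta_t\subset\zeta_t\ \text{ on }(0,X_t],\qquad \zeta_t\subset\eta_t\ \text{ on }(X_t,\infty). \tag{4}
$$
This holds at time $0$. Fix $t$ and $x>X_t$, and use induction over the events in $[0,x]\times(0,t]$.

Consider an event at position $u$, and let $X\le X'$ be the positions of the second-class particle before and after it. If $u>0$, both configurations gain $u$. Afterwards $\eta$ has no point in $(X,X']$. So only deletions need checking.

- Suppose $\zeta$ loses a point $y\le X$. Then $(u,y)$ contained no point of $\zeta$, hence none of $\eta$. So $\eta$ loses $y$ too, if it had it.
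- Suppose $\eta$ loses a point $y>X'$. Then $u>X$, since otherwise $X'=y$. So the event is not a sink, and $(u,y)$ contained no point of $\eta$, hence none of $\zeta$. So $\zeta$ loses $y$ too, if it had it.

This proves (4).

Now take stationary processes $\eta^\pm$ with parameters $0<\lambda_-<\sqrt a<\lambda_+$. By the Theorem, $X^\pm_{at}/t\to a/\lambda_\pm^2$, and $a/\lambda_+^2<1<a/\lambda_-^2$. Hence for each $K$, with probability tending to one,
$$
\eta^-_{at}\subset\zeta_{at}\subset\eta^+_{at}\qquad\text{on }[t-K,t+K].
$$
Let $f\ge0$ be continuous with compact support. By Lemma 1, every limit point of the Laplace functional $\mathbb E\exp\big(-\sum_{y\in\zeta_{at}}f(y-t)\big)$ lies between the two numbers $\exp\big(-\lambda_\pm\int(1-e^{-f})\big)$. Letting $\lambda_\pm\to\sqrt a$ finishes the proof. ∎
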